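\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NMet}{\mathbb{N}\mathbf{Met}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\cof}{\mathrm{Cof}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\hto}{\rightsquigarrow_r}

\title[Brown categories via d\'ecalage]{Brown categories of \(\N\)-metric spaces\\ via d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

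\begin{abstract}
Livernet, Roff and Whitehouse have shown that, for each \(r \geq 1\), generalized metric spaces with natural number distances form a Brown category whose weak equivalences are the maps inverted by page \(E^{r+1}\) of the magnitude-path spectral sequence (MPSS). We give a short, self-contained proof. In place of the tower of pages we use a single chain complex, obtained from Deligne's d\'ecalage, whose homology is \(E^{r+1}\). For this complex, exactness and excision are read off from one direct sum decomposition. It follows that acyclicity of a cofibration can be tested in the complement of its domain, which pushouts leave unchanged.
\end{abstract}

\subjclass[2020]{18G40, 55U35, 18G90, 05C20}
\keywords{Metric spaces, magnitude-path spectral sequence, Brown categories, d\'ecalage}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%-------------------------------------------------------------
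\section{Introduction}

Homology theories for graphs and metric spaces are easiest to use when they come with a class of maps along which one can glue. Brown's categories of cofibrant objects \cite{Brown} provide a language for this. The present paper is about one family of such structures, attached to the pages of the \emph{magnitude-path spectral sequence}, and its purpose is to simplify the proof that they exist. We first recall the setting and the earlier work, then describe the argument.

\subsubsection*{The magnitude-path spectral sequence}

Let \(\NMet\) be the category of metric spaces whose distances lie in \(\N \cup \{\infty\}\) and need not be symmetric. Directed graphs are examples. The tuples of points in such a space span a chain complex, and filtering by the length of a tuple produces the MPSS. Hepworth and Willerton \cite{HW} found this spectral sequence for graphs, with magnitude homology as its first page. Asao located the path homology of Grigor'yan, Lin, Muranov and Yau \cite{GLMY} within the second page \cite{Asao-path}, and showed that \(E^{r+1}\) is invariant under \emph{\(r\)-homotopy}, in which points may move a distance \(r\) at each step \cite{Asao-filtered}.

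\subsubsection*{Homotopy theories for the pages}

Carranza \textit{et al} \cite{CDKOSW} made directed graphs into a cofibration category for path homology, and Hepworth and Roff \cite{HR} did the same for the whole of \(E^2\). Livernet, Roff and Whitehouse \cite{LRW} then treated all later pages by working in \(\NMet\). They introduced a class \(\cof_r\) of \emph{\(r\)-cofibrations} and paired it with the class \(\Ee_r\) of maps inducing an isomorphism on \(E^{r+1}\). Their main result \cite[Theorem 6.3.1]{LRW} is the theorem we reprove. It holds over any commutative unital ring and has no finiteness hypotheses.

\begin{mainthm}
Let \(r \geq 1\). With \(\Ee_r\) as weak equivalences and \(\cof_r\) as cofibrations, \(\NMet\) is a Brown category of cofibrant objects, and it admits a functorial cylinder.
\end{mainthm}

The difficult axiom is that pushouts preserve acyclic cofibrations. In \cite{LRW}, which contains the only earlier proof we know, this is reached in three stages. First, certain maps that do not commute with the differential are shown to act on the early pages of a spectral sequence (Proposition 3.1.5 there). Next, an exactness theorem for a relative MPSS is proved by induction over the pages (Theorem 4.1.5). Finally, this is combined with two excision theorems (Theorems 4.2.3 and 4.2.4).

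\subsubsection*{The argument of this paper}

Write \(Z^r_p\) for the module of chains of length at most \(p\) whose boundary has length at most \(p-r\). We work throughout with the chain complex
\[
\Gamma = \bigoplus_p Z^r_p / Z^r_{p-1}.
\]
Its homology is \(E^{r+1}\), directly from the formula defining that page. Unlike \(E^r\), it does not involve a quotient by boundaries, so to split it one need only split the modules \(Z^r_p\).

An \(r\)-cofibration \(A \subseteq X\) comes with a subspace \(U\) that deforms onto \(A\). We show that each \(Z^r_p(X)\) splits according to whether tuples start inside or outside \(U\). Tuples starting outside \(U\) never meet \(A\), and therefore
\[
\Gamma(X)/\Gamma(U) \cong \Gamma(X \setminus A)/\Gamma(U \setminus A).
\]
Cobase change does not alter the right-hand side, and the axiom follows. Thus one splitting lemma replaces the three stages above. No relative spectral sequence, induction over pages or auxiliary result about spectral sequences is needed. Our only homological tools are the prism operator and the long exact homology sequence.

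\subsubsection*{Sources of the ideas}

The complex \(\Gamma\) comes from Deligne's d\'ecalage \cite[\S1.3]{Deligne}. D\'ecalage and the modules \(Z^r_p\) are also central to the model structures on filtered complexes of Cirici, Egas Santander, Livernet and Whitehouse \cite{CELW}. For \(r=1\), the complex \(\Gamma\) contains the path complex \(\Omega\) of \cite{GLMY}, and our excision theorem is analogous to the one proved for \(\Omega(X)/\Omega(A)\) in \cite[\S3]{CDKOSW}. From \cite{LRW} we take the definitions, the cylinder, the constructions used to compose and push out cofibrations, and the length estimate in Lemma \ref{lem:splitting}. All of these are verified here, and no result of \cite{LRW} is assumed. Our contribution is to apply that estimate to \(\Gamma\), where it gives exactness and excision at once.

\subsubsection*{The structure of the paper}

Section \ref{sec:spaces} contains the metric definitions, and Section \ref{sec:MPSS} introduces \(\Gamma\). The splitting lemma and the excision theorem occupy Section \ref{sec:excision}. Brown's axioms are checked in Section \ref{sec:Brown}. Throughout, we fix an integer \(r \geq 1\) and a commutative unital ring \(\kk\).

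%-------------------------------------------------------------
\section{Homotopies and cofibrations}
\label{sec:spaces}

This section fixes our terminology for spaces, homotopies and cofibrations. The notions are those of \cite{LRW}.

\subsection{Metric spaces and homotopies}

\begin{defn}
An \emph{\(\N\)-metric space}, or simply a \emph{space}, is a set \(X\) with a function \(d \colon X \times X \to \N \cup \{\infty\}\) that obeys the triangle inequality and vanishes exactly on the diagonal. A \emph{map} is a function \(f\) with \(d(fx,fy) \leq d(x,y)\) for all \(x,y\). Spaces and maps form the category \(\NMet\).
\end{defn}

Subsets carry the restricted metric, and we identify a distance-preserving map with the inclusion of its image. Finite coproducts exist: they are disjoint unions, with infinite distances between different summands.

\begin{defn}
For maps \(f,g \colon X \to Y\), write \(f \hto g\) if \(d(fx,gx) \leq r\) for all \(x \in X\). A \emph{zig-zag} is a finite sequence of maps in which any two neighbours are related by \(\hto\) in one direction or the other. Maps joined by a zig-zag are \emph{\(r\)-homotopic}, and a map with a two-sided inverse up to \(r\)-homotopy is an \emph{\(r\)-homotopy equivalence}.
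\end{defn}

Composing with a map on either side preserves the relation \(\hto\).

\subsection{Cofibrations}

\begin{defn}
Let \(A \subseteq U \subseteq X\) be subspaces.
\begin{enumerate}
\item \(A\) is \emph{inward-closed} in \(X\) if \(d(x,a) = \infty\) whenever \(a \in A\) and \(x \notin A\).
\item \((X,U)\) is an \emph{\(r\)-pair} if \(d(u,x) = \infty\) and \(d(x,u) \geq r\) whenever \(u \in U\) and \(x \notin U\).
\item A \emph{strong \(r\)-deformation} of \(U\) onto \(A\) is a zig-zag \(\id_U = h_0, \ldots, h_m = \pi\) of maps \(U \to U\) such that \(\pi(U) \subseteq A\), and each \(h_k\) fixes \(A\) pointwise and satisfies \(\pi h_k = \pi\).
\end{enumerate}
We call \(U\) a \emph{collar} of \(A\) in \(X\) if \((X,U)\) is an \(r\)-pair and \(U\) has a strong \(r\)-deformation onto \(A\). The inclusion \(A \hookrightarrow X\) is an \emph{\(r\)-cofibration} if \(A\) is inward-closed and has a collar. These maps form the class \(\cof_r\).
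\end{defn}

This is \cite[Definition 5.1.1]{LRW}, with the retraction \(\pi\) regarded as a self-map of \(U\). The inclusion of \(A\) into a collar is an \(r\)-homotopy equivalence, with homotopy inverse \(\pi\).

%-------------------------------------------------------------
\section{The magnitude-path spectral sequence}
\label{sec:MPSS}

Here we recall the formula for page \(E^{r+1}\) and express that page as the homology of the complex \(\Gamma\). We then check its homotopy invariance.

\subsection{A chain complex for page \(E^{r+1}\)}

The \emph{length} of a tuple \((x_0,\ldots,x_n)\) of points of \(X\) is \(\sum_k d(x_{k-1},x_k)\). The \emph{reachability complex} \(\RC(X)\) is the free \(\kk\)-module on the tuples of finite length, graded by \(n\), modulo the tuples with two equal consecutive entries. The remaining tuples form a basis. The differential is
\[
\partial(x_0,\ldots,x_n) = \sum_{k=0}^n (-1)^k (x_0,\ldots,\widehat{x_k},\ldots,x_n),
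\]
and is zero in degree \(0\). For \(p \in \Z\), the tuples of length at most \(p\) span a subcomplex \(F_p\), by the triangle inequality. The MPSS is the spectral sequence of this filtration. So, in terms of the graded submodules
\[
Z^s_p = Z^s_p(X) = \{c \in F_p \mid \partial c \in F_{p-s}\},
\]
the module \(E^{r+1}_{p,q}(X)\) is the part in degree \(p+q\) of
\begin{equation}\label{eq:page}
Z^{r+1}_p \big/ \bigl(Z^r_{p-1} + \partial Z^r_{p+r}\bigr).
\end{equation}

\begin{defn}
A map \(f\) is an \emph{\(r\)-quasi-isomorphism} if \(E^{r+1}(f)\) is an isomorphism; equivalently, if \(E^r(f)\) is a quasi-isomorphism. These maps form the class \(\Ee_r\).
\end{defn}

We have \(Z^r_{p-1} \subseteq Z^r_p\), and \(\partial Z^r_p \subseteq Z^r_{p-r}\) because \(\partial^2=0\). This allows the following definition, which is functorial in \(X\).

\begin{defn}
Let \(\Gamma(X)\) be the chain complex \(\bigoplus_{p \in \Z} Z^r_p/Z^r_{p-1}\), with the differential induced by \(\partial\). The differential sends summand \(p\) to summand \(p-r\).
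\end{defn}

\begin{lem}\label{lem:homology}
The homology of \(\Gamma(X)\) is naturally isomorphic to \(E^{r+1}(X)\). Hence \(f \in \Ee_r\) if and only if \(\Gamma(f)\) is a quasi-isomorphism.
\end{lem}

\begin{proof}
An element \(c \in Z^r_p\) represents a cycle exactly when \(\partial c \in Z^r_{p-r-1}\). As \(\partial^2 c=0\), this means \(\partial c \in F_{p-r-1}\), that is, \(c \in Z^{r+1}_p\). It represents a boundary exactly when \(c \in Z^r_{p-1} + \partial Z^r_{p+r}\). So the homology in summand \(p\) is \eqref{eq:page}.
\end{proof}

\begin{rem}
Up to reindexing, \(\Gamma(X)\) is the associated graded complex of the \(r\)-fold d\'ecalage of \(F\), and Lemma \ref{lem:homology} is a form of Deligne's comparison \cite[1.3.4]{Deligne}. If \(r=1\) and \(X\) is a directed graph, then the degree \(n\) part of summand \(n\) is the module \(\Omega_n\) of \(\partial\)-invariant paths of \cite{GLMY}.
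\end{rem}

\subsection{Homotopy invariance}

The next statement is due to Asao \cite[Theorem 4.37]{Asao-filtered}. The usual prism argument applies directly to \(\Gamma\).

\begin{prop}[Homotopy Invariance]\label{prop:homotopy}
Every \(r\)-homotopy equivalence belongs to \(\Ee_r\).
\end{prop}

\begin{proof}
It suffices to show that \(\Gamma(f)\) and \(\Gamma(g)\) are chain homotopic when \(f \hto g\). Put
\[
P(x_0,\ldots,x_n) = \sum_{k=0}^n (-1)^k (fx_0,\ldots,fx_k,gx_k,\ldots,gx_n).
\]
A consecutive repetition on the left produces one in every term on the right. Each term is at most \(r\) longer than \((x_0,\ldots,x_n)\). So \(P\) is defined on \(\RC(X)\), and \(PF_p \subseteq F_{p+r}\). In \(\partial P\), the faces deleting \(fx_k\) or \(gx_k\) from the \(k\)th term telescope to \(g-f\), and the other faces add up to \(-P\partial\). Thus \(\partial P + P\partial = g-f\).

If \(c \in Z^r_p\), then \(Pc \in F_{p+r}\) and \(\partial Pc = gc - fc - P\partial c \in F_p\). Hence \(PZ^r_p \subseteq Z^r_{p+r}\) for every \(p\), and \(P\) induces the required chain homotopy.
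\end{proof}

%-------------------------------------------------------------
\section{Exactness and excision}
\label{sec:excision}

This section is the core of the proof. We split the modules \(Z^r_p\) for an \(r\)-pair, and deduce a criterion for an \(r\)-cofibration to be an \(r\)-quasi-isomorphism.

\subsection{The splitting lemma}

For any subspace \(U \subseteq X\), the complex \(\RC(U)\) is a subcomplex of \(\RC(X)\), and \(Z^r_p(U) = \RC(U) \cap Z^r_p(X)\).

\begin{lem}\label{lem:splitting}
Let \((X,U)\) be an \(r\)-pair. Let \(T \subseteq \RC(X)\) be spanned by the tuples whose first entry lies outside \(U\), and put \(S_p = T \cap Z^r_p(X)\). Then for every \(p\),
\[
Z^r_p(X) = Z^r_p(U) \oplus S_p .
\]
\end{lem}

\begin{proof}
A tuple of finite length that starts in \(U\) stays in \(U\). So \(\RC(X) = \RC(U) \oplus T\) as graded modules, and the projection \(\rho\) onto \(\RC(U)\) preserves each \(F_p\).

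Consider a basis tuple \((x_0,\ldots,x_n)\) of \(T\). The only face that can lie in \(U\) is \((x_1,\ldots,x_n)\). If it does, then it is shorter by \(d(x_0,x_1) \geq r\). Therefore
\[
\rho\,\partial(T \cap F_p) \subseteq F_{p-r}.
\]
Now let \(c \in Z^r_p(X)\), and write \(c = u+t\) with \(u \in \RC(U) \cap F_p\) and \(t \in T \cap F_p\). Then
\[
\partial u = \rho\,\partial u = \rho\,\partial c - \rho\,\partial t \in F_{p-r}.
\]
So \(u \in Z^r_p(U)\), and consequently \(t = c-u \in S_p\).
\end{proof}

\subsection{The excision theorem}

\begin{thm}[Exactness and Excision]\label{thm:excision}
Let \((X,U)\) be an \(r\)-pair. Then \(\Gamma(U) \to \Gamma(X)\) is injective. If \(A \subseteq U\) is inward-closed in \(X\), then \((X \setminus A, U \setminus A)\) is an \(r\)-pair, and inclusion induces an isomorphism of chain complexes
\[
\Gamma(X \setminus A)/\Gamma(U \setminus A) \longrightarrow \Gamma(X)/\Gamma(U).
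\]
\end{thm}

\begin{proof}
Taking successive quotients in Lemma \ref{lem:splitting} gives a decomposition of graded modules
\[
\Gamma(X) = \Gamma(U) \oplus \bigoplus_p S_p/S_{p-1},
\]
which proves injectivity. The conditions for an \(r\)-pair are inherited by \((X \setminus A, U \setminus A)\). A tuple of finite length that starts outside \(U\) also starts outside \(A\), so it never enters \(A\). The two pairs therefore have the same \(T\), and hence the same \(S_p\). The chain map in the statement is then the identity on \(\bigoplus_p S_p/S_{p-1}\).
\end{proof}

\begin{cor}\label{cor:criterion}
An \(r\)-cofibration \(A \hookrightarrow X\) with collar \(U\) belongs to \(\Ee_r\) if and only if the complex \(\Gamma(X \setminus A)/\Gamma(U \setminus A)\) is acyclic.
\end{cor}

\begin{proof}
By Proposition \ref{prop:homotopy}, \(A \hookrightarrow U\) is in \(\Ee_r\). So \(A \hookrightarrow X\) is in \(\Ee_r\) exactly when the injection \(\Gamma(U) \to \Gamma(X)\) is a quasi-isomorphism. By the long exact homology sequence, this happens exactly when its cokernel is acyclic. Now apply Theorem \ref{thm:excision}.
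\end{proof}

%-------------------------------------------------------------
\section{Brown categories of \(\N\)-metric spaces}
\label{sec:Brown}

The remaining arguments concern distances only. We list the axioms, verify the two stability properties of cofibrations, and finish with the cylinder.

\subsection{Brown's axioms}

The following definition is dual to that in \cite{Brown}, and agrees with \cite[Definition 6.1.1]{LRW}.

\begin{defn}
A category with finite coproducts, together with classes of \emph{weak equivalences} and \emph{cofibrations}, is a \emph{Brown category} (of cofibrant objects) if the following hold.
\begin{enumerate}
\item Isomorphisms are weak equivalences, and weak equivalences satisfy two-out-of-three.
\item Isomorphisms and composites of cofibrations are cofibrations.
\item A cofibration has a pushout along any map. This pushout is a cofibration, and is a weak equivalence if the original cofibration is one.
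\item Each codiagonal factors as a cofibration \(X \sqcup X \to \Cyl(X)\) followed by a weak equivalence \(\Cyl(X) \to X\).
\item Each map \(\emptyset \to X\) is a cofibration.
\end{enumerate}
It has a \emph{functorial cylinder} if the factorization in (4) can be chosen functorially in \(X\).
\end{defn}

\subsection{Stability of cofibrations}

\begin{prop}\label{prop:composition}
If \(A \hookrightarrow X\) and \(X \hookrightarrow Y\) are \(r\)-cofibrations, then so is \(A \hookrightarrow Y\).
\end{prop}

\begin{proof}
A point of \(Y\) with finite distance to a point of \(A\) lies in \(X\), and therefore in \(A\). So \(A\) is inward-closed in \(Y\). Choose collars \(U\) of \(A\) in \(X\) and \(V\) of \(X\) in \(Y\), with strong \(r\)-deformations \(h_0,\ldots,h_m = \pi\) and \(h'_0,\ldots,h'_n = \pi'\). We show that
\[
W = \{v \in V \mid \pi' v \in U\},
\]
which contains \(U\), is a collar of \(A\) in \(Y\).

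Take \(w \in W\) and \(y \in Y \setminus W\). If \(y \notin V\), then \(d(w,y) = \infty\) and \(d(y,w) \geq r\), since \((Y,V)\) is an \(r\)-pair. If \(y \in V\), the same bounds hold for \(\pi' w \in U\) and \(\pi' y \in X \setminus U\). They pass to \(w\) and \(y\) because \(\pi'\) does not increase distances. So \((Y,W)\) is an \(r\)-pair.

Each \(h'_k\) preserves \(W\), since \(\pi' h'_k = \pi'\). We thus have a zig-zag of self-maps of \(W\),
\[
\id_W = h'_0,\ \ldots,\ h'_n = h_0\pi',\ h_1\pi',\ \ldots,\ h_m\pi' = \pi\pi'.
\]
All of them fix \(A\) pointwise, and the last lands in \(A\). Finally, \(\pi\pi' h'_k = \pi\pi'\), while \(\pi\pi' h_k\pi' = \pi h_k \pi' = \pi\pi'\) because \(\pi'\) fixes \(U\) pointwise.
\end{proof}

\begin{lem}\label{lem:pushout}
Let \(A\) be inward-closed in \(X\), and let \(f \colon A \to B\) be a map. The pushout \(Y = B \cup_A X\) exists. It is the disjoint union of the subspaces \(B\) and \(X \setminus A\), with
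\[
d(x,b) = \infty, \qquad d(b,x) = \min_{a \in A}\,\bigl(d_B(b,fa) + d_X(a,x)\bigr)
\]
for \(b \in B\) and \(x \in X \setminus A\), where \(\min \emptyset = \infty\). The structure map \(g \colon X \to Y\) is \(f\) on \(A\) and the identity on \(X \setminus A\).
\end{lem}

\begin{proof}
These distances are positive. The only mixed triples for which the triangle inequality is not vacuous have the form \((b,b',x)\) or \((b,x,x')\), and for them it follows from the triangle inequality in \(B\) or \(X\) respectively. The function \(g\) is a map, since \(d(fa,x) \leq d_X(a,x)\) and \(d_X(x,a) = \infty\).

As a set, \(Y\) is the pushout. Let \(\varphi\) be a function from \(Y\) to a space, such that \(\varphi|_B\) and \(\varphi g\) are maps. For every \(a \in A\),
\[
d(\varphi b, \varphi x) \leq d(\varphi b, \varphi f a) + d(\varphi g a, \varphi g x) \leq d_B(b,fa) + d_X(a,x).
\]
Hence \(\varphi\) is a map, which proves the universal property.
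\end{proof}

\begin{rem}
Compare \cite[Lemma 2.1.6]{LRW}, which is stated for arbitrary subspaces. Some hypothesis on \(A\) is needed, since in general identifying points of \(A\) can shorten distances within \(X \setminus A\). The inward-closed case suffices for the main theorem.
\end{rem}

\begin{prop}\label{prop:pushout}
Let \(i \colon A \hookrightarrow X\) be an \(r\)-cofibration, and let \(j \colon B \hookrightarrow Y\) be its pushout along a map \(f \colon A \to B\). Then \(j\) is an \(r\)-cofibration, and \(j \in \Ee_r\) if and only if \(i \in \Ee_r\).
\end{prop}

\begin{proof}
By Lemma \ref{lem:pushout}, \(B\) is inward-closed in \(Y\). Let \(U\) be a collar of \(A\), and let \(W\) be the subspace \(B \cup (U \setminus A)\) of \(Y\). The same lemma shows that \(W\) is the pushout \(B \cup_A U\).

A point \(x\) of \(Y \setminus W = X \setminus U\) has \(d_X(a,x) = \infty\) for all \(a \in A\), so its distances to and from \(B\) are infinite. Its distances to and from \(U \setminus A\) are the same as in \(X\). Thus \((Y,W)\) is an \(r\)-pair.

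Any self-map \(h\) of \(U\) fixing \(A\) pointwise induces a unique self-map \(\bar h\) of \(W\) fixing \(B\) pointwise and satisfying \(\bar h g = g h\) on \(U\). By uniqueness, \(h \mapsto \bar h\) respects identities and composites. It respects \(\hto\), because \(W = B \cup g(U)\) and \(g\) is a map. Also, \(\bar h\) lands in \(B\) if \(h\) lands in \(A\). So a strong \(r\)-deformation of \(U\) onto \(A\) induces one of \(W\) onto \(B\), and \(W\) is a collar of \(B\).

The pairs of spaces \((Y \setminus B, W \setminus B)\) and \((X \setminus A, U \setminus A)\) are equal. The last assertion therefore follows from Corollary \ref{cor:criterion}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let \(r \geq 1\). With \(\Ee_r\) as weak equivalences and \(\cof_r\) as cofibrations, \(\NMet\) is a Brown category of cofibrant objects, and it admits a functorial cylinder.
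\end{thm}

\begin{proof}
Axiom (1) holds because \(E^{r+1}\) is a functor. The subspaces \(\emptyset\) and \(X\) of \(X\) are inward-closed and are their own collars. Together with Proposition \ref{prop:composition}, this gives Axioms (5) and (2). Axiom (3) is Lemma \ref{lem:pushout} with Proposition \ref{prop:pushout}.

For Axiom (4), let \(K\) be the five-point space
\[
-2 \longrightarrow -1 \longleftarrow 0 \longrightarrow 1 \longleftarrow 2,
\]
where an arrow stands for distance \(r\) and all other distances between distinct points are infinite. Give \(\Cyl(X) = X \times K\) the sum of the two metrics. The codiagonal factors, functorially in \(X\), as
\[
X \sqcup X \cong X \times \{\pm 2\} \hookrightarrow X \times K \longrightarrow X.
\]

No arrow enters \(\{\pm 2\}\), so \(X \times \{\pm 2\}\) is inward-closed. No arrow leaves \(\{\pm 1, \pm 2\}\), and those entering it have length \(r\), so \(U = X \times \{\pm 1, \pm 2\}\) forms an \(r\)-pair with \(X \times K\). Let \(\pi \colon U \to U\) send \((x,\pm 1)\) and \((x,\pm 2)\) to \((x,\pm 2)\). It is an idempotent map with \(\pi \hto \id_U\), so \((\id_U,\pi)\) is a strong \(r\)-deformation onto \(X \times \{\pm 2\}\). The inclusion is therefore an \(r\)-cofibration.

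Let \(c \colon K \to K\) send \(\pm 2\) to \(\pm 1\) and fix the other points. It is a map, and both the identity and the constant map at \(0\) are related to it by \(\hto\). Taking the product with \(\id_X\) shows that \(x \mapsto (x,0)\) is an \(r\)-homotopy inverse of the projection \(X \times K \to X\). By Proposition \ref{prop:homotopy}, the projection is in \(\Ee_r\).
\end{proof}

\begin{rem}
The Mayer--Vietoris sequence of \cite[Theorem 5.2.1]{LRW} also follows. In the proof of Proposition \ref{prop:pushout}, the map \(g\) is the identity on \(X \setminus A\), so by Theorem \ref{thm:excision} it induces an isomorphism \(\Gamma(X)/\Gamma(U) \cong \Gamma(Y)/\Gamma(W)\). Hence
\[
0 \to \Gamma(U) \to \Gamma(X) \oplus \Gamma(W) \to \Gamma(Y) \to 0
\]
is exact. Passing to homology, and replacing \(U\) and \(W\) by \(A\) and \(B\) using Proposition \ref{prop:homotopy}, gives the long exact sequence on page \(E^{r+1}\).
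\end{rem}

%-------------------------------------------------------------
\end{document}
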